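\documentclass{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
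\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Norm}{\mathbf{N}}
\newcommand{\indf}{\mathbf{1}}
\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\sh}[1]{\mathcal{#1}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Norm relations for diagonal cycles by counting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lai and Skinner that the diagonal cycle on a Shimura variety for $\U(n)\times\U(n+1)$ extends to a split anti-cyclotomic Euler system. The tame norm relation is deduced from the elementary divisor theorem and a count of lattices modulo $q-1$, without zeta integrals or harmonic analysis on spherical varieties.
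\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a CM field $E$ with maximal totally real subfield $F$. Consider a product $\Pi=\Pi_n\boxtimes\Pi_{n+1}$, where $\Pi_m$ is a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_m(\A_E)$. Write $V_{\Pi_m}$ for the $p$-adic Galois representation of $\Pi_m$ \cite{CH,Car}. It is normalized so that the eigenvalues of geometric Frobenius at an unramified place $\lambda\nmid p$ are the Satake parameters multiplied by $\Norm\lambda^{(m-1)/2}$. Put
\[
  V_\Pi=(V_{\Pi_n}\otimes V_{\Pi_{n+1}})(n).
\]

We suppose throughout that the weights of $\Pi$ are perfectly interlacing and that $\varepsilon(\frac12,\Pi)=-1$. Then $\Pi$ descends to a representation $\pi$ of a product of unitary groups whose Shimura variety carries the diagonal cycle of Gan--Gross--Prasad \cite{GGP}. For each neat level $K$ and each non-zero linear form $v$ on $\pi_f^K$, this cycle gives a \emph{diagonal class} $z_{K,v}\in\h^1(E,V_\Pi)$. Lai and Skinner \cite{LS} proved that the diagonal class belongs to an Euler system. The heart of their theorem is a local statement at the split places, and the purpose of this paper is to prove that statement by linear algebra. We also carry out the rest of the construction, so that no result of \cite{LS} is used.

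\subsection{Main results}
Denote by $\mathscr{L}$ the set of finite places of $F$ which split in $E$ and lie outside the finite set $S$ of Subsection~\ref{ss:Coh}. Choose a place $\lambda$ of $E$ over each $\ell\in\mathscr{L}$, with arithmetic Frobenius $\Fr_\lambda$. We write $\mathscr{R}^p$ for the square-free ideals with all prime factors in $\mathscr{L}$, and $E[\m]$ for the ring class field of conductor $\m$. Fix any integer $r$ and set
\[
  P_\lambda(X)=\det\big(1-X\Fr_\lambda\,|\,V_\Pi(r)\big).
\]
The polynomial in the main theorem of Lai--Skinner \cite[Theorem 5.5]{LS} is the one with $r=-1$, and the one in \cite{CFL} has $r=0$. As in \cite{LS}, we assume that $V_\Pi$ occurs in the cohomology of the Shimura variety as predicted (Hypothesis~\ref{hyp:Coh}).

\begin{theorem}[Tame norm relation]\label{thm:Tame}
  For every pair $(K,v)$ there are a Galois stable lattice $T_\Pi\subseteq V_\Pi$ and classes $c_\m\in\h^1(E[\m],T_\Pi)$, indexed by $\m\in\mathscr{R}^p$, such that $\Tr_E^{E[1]}c_1=z_{K,v}$ in $\h^1(E,V_\Pi)$ and
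  \[
    \Tr_{E[\m]}^{E[\m\ell]}c_{\m\ell}=P_\lambda(\Fr_\lambda^{-1})\,c_\m\qquad\text{whenever }\m\ell\in\mathscr{R}^p.
  \]
\end{theorem}

There is no condition on $p$ here. Under an ordinarity assumption one can also let the conductor grow at $p$.

\begin{theorem}[Wild norm relation]\label{thm:Wild}
  Let $\p\mid p$ be a place of $F$ which splits in $E$ and at which $\Pi$ is ordinary, and let $(K,v)$ be an ordinary pair (Definition~\ref{def:Ord}). There are a Galois stable lattice $T_\Pi\subseteq V_\Pi$ and classes $c_{\p^t\m}\in\h^1(E[\p^t\m],T_\Pi)$, for $t\geq0$ and $\m\in\mathscr{R}^p$, such that
  \[
    \Tr_{E[\p^t\m]}^{E[\p^{t+1}\m]}c_{\p^{t+1}\m}=c_{\p^t\m},\qquad
    \Tr_{E[\p^t\m]}^{E[\p^t\m\ell]}c_{\p^t\m\ell}=P_\lambda(\Fr_\lambda^{-1})\,c_{\p^t\m}\quad(\m\ell\in\mathscr{R}^p).
  \]
  Moreover, $\Tr_E^{E[1]}c_1$ is the diagonal class of $(gKg^{-1},v\circ g^{-1})$ for an explicit element $g$ supported at $\p$.
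\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{LS}, in the precise form given in Section 5 of that paper. We return to their application to Selmer groups in Subsection~\ref{ss:App}. Our proof is related to earlier work as follows.
\begin{enumerate}
  \item Lai--Skinner prove the tame relation by the zeta integral method of \cite{LSZ}. They use an explicit test vector, an inductive Birch lemma for Whittaker functions, the unramified Rankin--Selberg integral, a cyclicity theorem for a Hecke module, and a separate integrality computation.
  \item The simplest previous proof that we know is that of Cai--Fan--Lai \cite{CFL}, which covers many other spherical varieties. They reduce the relation to the divisibility of certain values of a function by $q-1$, where $q=\Norm\ell$. Shah \cite{ShahZeta} found a similar criterion, and we use this reduction too. In \cite{CFL} the relevant values are located by refining the generalized Cartan decomposition, and their divisibility is read off from Sakellaridis's inverse relative Satake transform at $q=1$. Lemmas~\ref{lem:Split} and~\ref{lem:Cancel} below replace these two theories.
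  \item Lemma~\ref{lem:Cancel} is an elementary form, modulo $q-1$, of the principle that a cocharacter is a root of its Hecke polynomial; compare Boumasmoud's seed relation \cite{Seed}. This principle was applied to Gan--Gross--Prasad cycles in \cite{BBJ,Bou}; see \cite{ShahDescent} for the difference between the Hecke action used in that approach and the geometric one. Discarding free orbits, as we do in the proof of the lemma, is the idea behind the Brauer homomorphism of Treumann--Venkatesh \cite{TV}.
  \item The indexing of integral cycle classes by functions on a homogeneous space is taken from \cite{LS}, and the extra factor $\U(1)$ from \cite{GS,LS}. The wild relation is proved by the open orbit argument of Loeffler \cite{Loe}, as in \cite{Liu,LS}. For these parts we claim only a shorter presentation.
\end{enumerate}

\subsection{Idea of proof}
At a split place, Hecke translates of the diagonal cycle are indexed by $\GL_n$-orbits of triples $x=(L,M,a)$. Here $L$ and $M$ are lattices of ranks $n$ and $n+1$, and $a$ records a power of Frobenius. The Euler factor is an operator $\sh{L}$ on invariant functions of $x$. For $\sh{L}f$ to be a trace, it suffices that $q-1$ divide $(\sh{L}f)(x)$ whenever $x$ is fixed by an element whose determinant is not $1$ in the residue field.

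Our observation is that such an element forces $L$ and $M$ to split off a common line. Modulo $q-1$, scaling $L$ along this line is a root of the Hecke polynomial of $\GL_n$, and scaling $M$ along it is a root of the Hecke polynomial of $\GL_{n+1}$. The invariance of $f$ under the simultaneous scaling matches the two roots. But $\sh{L}$ is the resultant of the two polynomials, so $(\sh{L}f)(x)\equiv0$. Since the line is chosen separately for each $x$, we never have to list the orbits or compute $\sh{L}f$.

\section{General set-up}
\subsection{Fields}
We write $\A_f$ for the finite adeles of $F$ and $s\mapsto\bar s$ for the conjugation of $E/F$. The Artin map $\Art_E$ takes uniformizers to geometric Frobenius elements. For an ideal $\n$ of $\Or_F$, put $\Or_\n=\Or_F+\n\Or_E$, and let $E[\n]$ be the class field of $E^\times\A_f^\times\widehat{\Or}_\n^\times$. The convention which omits the factor $\A_f^\times$ is treated in Remark~\ref{rmk:Pic}.

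Identify $\C$ with $\overline{\Q}_p$. Our coefficient field $\Phi$ is a sufficiently large finite extension of $\Q_p$, with ring of integers $\Or$.

\subsection{Function spaces}
Let $H$ be a closed subgroup of a locally profinite group $G$, let $U\subseteq G$ be open compact, and let $R$ be a commutative ring. We view $C_c^\infty(H\backslash G,R)^U$ as the module of $H$-invariant functions on the discrete set $G/U$ which are supported on finitely many orbits. The stabilizer in $H$ of a point $x$ is denoted by $H_x$, and the indicator function of its orbit by $\indf[Hx]$.

A double coset takes functions on $G/U'$ to functions on $G/U$ by the rule
\[
  ([U\gamma U']f)(g)=\sum_{\gamma'\in U\gamma U'/U'}f(g\gamma').
\]
For $\gamma=1$ and $U'\subseteq U$ this is the trace $\Tr$, which sums over the fibres of $G/U'\to G/U$. If $y$ lies over $x$, then $Hy$ meets the fibre over $x$ in $H_xy$. Hence
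\begin{equation}\label{eq:Trace}
  \Tr\indf[Hy]=[H_x:H_y]\cdot\indf[Hx].
\end{equation}

\subsection{Groups and representations}
We start from the same descent as \cite[\S5.4]{LS}, provided by \cite[\S27]{GGP} and \cite{KMSW}. It consists of Hermitian spaces $\mathtt{V}_n\subseteq\mathtt{V}_{n+1}=\mathtt{V}_n\perp Ee_{n+1}$ and cuspidal representations $\pi_m$ of $\U(\mathtt{V}_m)$ with base change $\Pi_m$. The space $\mathtt{V}_m$ has signature $(m-1,1)$ at one fixed real place and $(m,0)$ at the others. Put
\[
  \pi=\pi_n\boxtimes\pi_{n+1},\qquad H=\U(\mathtt{V}_n),\qquad G=\U(\mathtt{V}_n)\times\U(\mathtt{V}_{n+1}),\qquad \tG=G\times\U(1).
\]
The group $H$ embeds diagonally in $G$, and in $\tG$ by $h\mapsto(h,h,\det h)$. Fix a basis of $\mathtt{V}_n$. At a split place $\ell$, a place $\lambda\mid\ell$ then identifies $\U(\mathtt{V}_m)(F_\ell)$ with $\GL_m(F_\ell)$, the group $\U(1)(F_\ell)$ with $F_\ell^\times$, and $\pi_{m,\ell}$ with $\Pi_{m,\lambda}$.

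Let $\xi=\xi_n\boxtimes\xi_{n+1}$ be the irreducible algebraic representation of $\Res_{F/\Q}G$ over $\Phi$ for which $\pi$ is cohomological. By the classical branching law, perfect interlacing means that $\xi$ contains a non-zero $H$-invariant vector. We fix one and call it $v_*$. The factor $\U(1)$ acts trivially on $\xi$.

\subsection{Shimura varieties}
The Shimura datum of $\U(\mathtt{V}_m)$ is given by $z\mapsto\diag(\bar z/z,1,\dots,1)$ at the fixed real place, and that of $\U(1)$ by its determinant. The resulting varieties $\Sh_H$, $\Sh_G$, $\Sh_\tG$ are defined over $E$ and have dimensions $n-1$, $2n-1$, $2n-1$. We call a level \emph{neat} if the associated arithmetic groups are torsion-free. At neat levels the varieties are smooth, and an inclusion $U'\subseteq U$ induces a finite \'etale map of degree $[U:U']$.

\subsubsection{Extensions of the base field}
Let $J\subseteq\U(1)(\A_f)$ be open compact. Canonical models are normalized so that
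\begin{equation}\label{eq:Recip}
  \Art_E(s)\text{ acts on }\Sh_{\U(1)}(J)(\bar E)=\U(1)(F)\backslash\U(1)(\A_f)/J\text{ as multiplication by }\bar s/s.
\end{equation}
This action is transitive by Hilbert's Theorem 90. The base point $1$ therefore identifies $\Sh_{\U(1)}(J)$ with $\spec E_J$ for a finite abelian extension $E_J/E$, and
\[
  \Sh_\tG(K\times J)=\Sh_G(K)\times_E\spec E_J.
\]
Suppose that $J$ contains the units of $F_\ell^\times$ at a split place $\ell$, and let $\varpi$ be a uniformizer there. By \eqref{eq:Recip}, pullback along translation by $\varpi^{-1}\in\U(1)(F_\ell)$ is the action of $\Fr_\lambda^{-1}\in\Gal(E_J/E)$.

\subsubsection{Cycle class map}
Fix an $\Or$-lattice $\Lambda\subseteq\xi$ containing $v_*$, and consider neat levels $U\subseteq\tG(\A_f)$ whose $p$-components preserve $\Lambda$. Then $\Lambda\subseteq\xi$ defines lisse sheaves $\LL\subseteq\VV_\xi$ on $\Sh_\tG(U)$. Set
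\[
  \sh{S}(U)=\big\{f\in C_c^\infty(H(\A_f)\backslash\tG(\A_f),\Phi)^U\ \big|\ f(g)\,g_p^{-1}v_*\in\Lambda\text{ for all }g\big\}.
\]
It is convenient to treat all translates of the diagonal cycle at once, by forming the $E$-scheme
\[
  \sh{C}(U)=\coprod_{g\in H(\A_f)\backslash\tG(\A_f)/U}\Sh_H\big(H(\A_f)\cap gUg^{-1}\big).
\]
Its set of complex points is $H(F)\backslash(D_H\times\tG(\A_f)/U)$, where $D_H$ is the symmetric domain of $H$. The map $\iota:\sh{C}(U)\to\Sh_\tG(U)$ given by $[x,g]\mapsto[x,g]$ is defined over $E$ and is finite on each summand, by \cite[Proposition 1.15]{Del}. If $\gamma^{-1}U'\gamma\subseteq U$, then $T_\gamma:[x,g]\mapsto[x,g\gamma]$ is a finite \'etale $E$-morphism from level $U'$ to level $U$, both for $\Sh_\tG$ and for $\sh{C}$. Indeed, on each summand of $\sh{C}(U')$ it is one of the translation maps of the tower $\Sh_H$.

For $f\in\sh{S}(U)$, the function $\phi_f(g)=f(g)g_p^{-1}v_*$ satisfies $\phi_f(hgu)=u_p^{-1}\phi_f(g)$ for $h\in H(\A_f)$ and $u\in U$. It is thus a section of $\iota^*\LL$, supported on finitely many summands. Define
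\[
  \cyc(f)=\iota_*\phi_f\in\h^{2n}_\cont(\Sh_\tG(U),\LL(n)).
\]
Here $\iota_*$ is the Gysin map in continuous \'etale cohomology. It is natural in the sheaf and compatible with composition and with \'etale base change; see \cite{Jan} and \cite[Appendix A]{GS}.

\begin{prop}\label{prop:Cycle}
  Let $\gamma\in\tG(\A_f)$ and $b\in\Phi$ satisfy $b\gamma_p\Lambda\subseteq\Lambda$. Then $b[U\gamma U']$ maps $\sh{S}(U')$ to $\sh{S}(U)$, and $\cyc$ intertwines it with the corresponding Hecke operator on integral cohomology.
\end{prop}
\begin{proof}
  Put $U''=U\cap\gamma U'\gamma^{-1}$. The operator on cohomology is the composite of the pullback $T_\gamma^*$ from level $U'$ to level $U''$, the map of sheaves induced by $b\gamma_p$, and the pushforward from level $U''$ to level $U$. The same three operations on $\sh{C}$ take $\phi_f$ to the section
  \[
    g\longmapsto\sum_{u\in U/U''}b\,u_p\gamma_p\,\phi_f(gu\gamma)=b\,([U\gamma U']f)(g)\,g_p^{-1}v_*.
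  \]
  This proves the first assertion. For the second, we need $\iota_*$ to commute with the three operations. For the last two this is naturality and compatibility with composition. For $T_\gamma^*$ it is base change, because the square formed by $T_\gamma$ and $\iota$ is Cartesian. To see this, note that for both finite \'etale coverings, the fibre over $[x,g]$ consists of the distinct points $[x,gu'\gamma^{-1}]$ with $u'\in U'/\gamma^{-1}U''\gamma$.
\end{proof}

\subsubsection{Cohomology}\label{ss:Coh}
The following is the stable case of \cite[Hypothesis 2.11]{LS}.

\begin{hyp}\label{hyp:Coh}
  For $m=n,n+1$, the representation $\pi_{m,f}$ is defined over $\Phi$, and there is an isomorphism of Galois representations
  \[
    \Hom_{\U(\mathtt{V}_m)(\A_f)}\big(\pi_{m,f},\h^{m-1}_\et(\Sh_{\U(\mathtt{V}_m)/\bar E},\VV_{\xi_m})\big)\simeq V_{\Pi_m}.
  \]
\end{hyp}

In \cite{LS} the summand carrying $V_{\Pi_m}$ is labelled by the contragredient. The label depends on the sign convention for canonical models, and ours is the one which agrees with \eqref{eq:Recip} for $m=1$.

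Fix a neat level $K=\prod_wK_w\subseteq G(\A_f)$ and a non-zero linear form $v$ on $\pi_f^K$, and take $\Lambda$ to be stable under $K_p$. Let $S$ be a finite set of finite places of $F$ which contains the places above $p$ and one place $w_0\nmid p$. We take it so large that for $w\notin S$ the extension $E/F$ is unramified and $K_w$ is hyperspecial, and equal to $\GL_n(\Or_{F_w})\times\GL_{n+1}(\Or_{F_w})$ if $w$ splits. The spherical Hecke algebra $\mathbb{T}$ of $G$ outside $S$, with coefficients in $\Or$, acts on $\pi_f^K$ by a character $\omega$.

Like \cite{LS}, we use two standard facts about $\h^\bullet_\et(\Sh_{G/\bar E},\VV_\xi)$: the character $\omega$ occurs only in degree $2n-1$, and the $\pi_f$-isotypic part is a direct summand (cf.\ \cite[Proposition 6.9(1)]{LL} and \cite[\S7]{Liu}). We recall the reason. By the K\"unneth formula one may treat the two factors separately. Since $\Pi_m$ is cuspidal, strong multiplicity one for isobaric representations shows that the Hecke eigenvalues of $\pi_m$ are not Eisenstein. By \cite{Fra} they occur only in the cuspidal cohomology, which is a semisimple direct summand. A cuspidal representation with these eigenvalues has the generic parameter $\Pi_m$, so it is a discrete series at infinity \cite{KMSW} and contributes only in degree $m-1$ \cite[II.5]{BW}.

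\subsubsection{Abel--Jacobi map}
By the first fact, some $\mathtt{t}\in\mathbb{T}$ with $\omega(\mathtt{t})\neq0$ annihilates the finitely generated $\Or$-module $\h^{2n}_\et(\Sh_G(K)_{/\bar E},\LL(n))$. By the second fact and Hypothesis~\ref{hyp:Coh}, we may fix an equivariant projection of $\h^{2n-1}_\et(\Sh_{G/\bar E},\VV_\xi(n))$ onto $\pi_f\otimes V_\Pi$. Composing it with $\omega(\mathtt{t})^{-1}v$ gives
\[
  \pr_v:\h^{2n-1}_\et(\Sh_G(K)_{/\bar E},\LL(n))\longrightarrow V_\Pi,
\]
whose image is a Galois stable lattice $T$.

Let $E'/E$ be finite and $y\in\h^{2n}_\cont(\Sh_G(K)_{/E'},\LL(n))$. The class $\mathtt{t}y$ vanishes over $\bar E$, so the Hochschild--Serre spectral sequence \cite[\S3]{Jan} assigns to it a class in $\h^1(E',\h^{2n-1}_\et)$. Its image under $\pr_v$ is denoted by $\AJ(y)\in\h^1(E',T)$. The \emph{diagonal class} $z_{K,v}\in\h^1(E,V_\Pi)$ is obtained by applying $\AJ$ to the pushforward of $v_*$ along $\Sh_H(H(\A_f)\cap K)\to\Sh_G(K)$. It does not depend on $\Lambda$, nor on $\mathtt{t}$, since $\mathbb{T}$ is commutative.

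For neat $J$ we now have an $\Or$-linear map
\[
  \Psi=\AJ\circ\cyc:\sh{S}(K\times J)\longrightarrow\h^1(E_J,T),
\]
with $T$ independent of $J$. Proposition~\ref{prop:Cycle} and the functoriality of the spectral sequence give the following rules.
\begin{itemize}
  \item[(a)] $\Psi$ takes the trace from $J'$ to $J$ to the corestriction from $E_{J'}$ to $E_J$.
  \item[(b)] Let $\sh{T}$ be an $\Or$-linear combination of operators $b[K\gamma K]$ as in Proposition~\ref{prop:Cycle}. If $\sh{T}$ commutes with $\mathtt{t}$ and $v\circ\sh{T}=av$, then $a\in\Or$ and $\Psi\circ\sh{T}=a\Psi$. This applies in particular to $\sh{T}\in\mathbb{T}$, with $a=\omega(\sh{T})$.
  \item[(c)] If $J$ contains the units at $\ell\in\mathscr{L}$, then $\Psi$ takes translation by $\varpi^{-1}\in\U(1)(F_\ell)$ to $\Fr_\lambda^{-1}$.
\end{itemize}

\section{Wild norm relation}\label{sec:Wild}
\subsection{Split local notations}
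Sections~\ref{sec:Wild} and~\ref{sec:Tame} are purely local. In them $F$ denotes a non-archimedean local field, $\oo$ its valuation ring, $\varpi$ a uniformizer, and $k$ the residue field, of order $q$. Put $V=F^n$ and $W=V\oplus Fe_{n+1}$, and let
\[
  H=\GL(V),\qquad G=\GL(V)\times\GL(W),\qquad \tG=G\times F^\times,\qquad \tX=H\backslash\tG.
\]
The group $H$ acts on $W$ fixing $e_{n+1}$, and it maps to the factor $F^\times$ by the determinant. Let $K=\GL_n(\oo)\times\GL_{n+1}(\oo)$ and $J_0=\oo^\times$. For $t\geq1$, let $K(t)\subseteq K$ and $J_t\subseteq J_0$ be the kernels of reduction modulo $\varpi^t$.

\subsection{Norm relation}
Let $I\subseteq K$ be the upper triangular Iwahori subgroup, $N$ the upper unipotent subgroup of $G$, and $\overline{B}$ the lower triangular Borel subgroup. Define two elements of $G$ by
\[
  \tau=\big(\diag(\varpi^n,\dots,\varpi),\ \diag(\varpi^n,\dots,\varpi,1)\big),\qquad
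  u=\left(1,\begin{pmatrix}w&\mathbf{e}\\0&1\end{pmatrix}\right),
\]
where $w$ is the antidiagonal permutation matrix and $\mathbf{e}$ is the column with all entries $1$. We call the elements of $gI\tau I/I$ the \emph{successors} of $gI\in G/I$. The operator $\sh{U}=[I\tau^{-1}I]$ is then given by summing over predecessors. Put $x_t=u\tau^tI$, and let $H_t$ be its stabilizer in $H$.

\begin{lemma}\label{lem:Open}
  For $t\geq1$, we have $H_{t+1}\subseteq H_t$ and $\det H_t\subseteq J_t$, and $H_t$ is transitive on the successors of $x_t$.
\end{lemma}
\begin{proof}
  The $\oo$-group scheme $H'=u^{-1}Hu$ consists of the pairs
  \[
    \left(h,\begin{pmatrix}whw&wh\mathbf{e}-\mathbf{e}\\0&1\end{pmatrix}\right).
  \]
  If such a pair is lower triangular, then $h$ is diagonal and $h\mathbf{e}=\mathbf{e}$. Thus $H'\cap\overline{B}=1$ over every $\oo$-algebra. As $\dim H'+\dim\overline{B}=\dim G$, the product map $H'\times\overline{B}\to G$ is \'etale. Now $N_t=\tau^tN(\oo)\tau^{-t}$ lies in $K(t)$. By Hensel's lemma, each $\nu\in N_t$ factors uniquely as
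  \[
    \nu=h_\nu b_\nu,\qquad h_\nu\in H'\cap K(t),\quad b_\nu\in\overline{B}\cap K(t).
  \]
  Put $I_j=\tau^jI\tau^{-j}$. For all $j\geq0$ we have $b_\nu\in\overline{B}\cap I\subseteq I_j$, so $h_\nu\in I_t$. Conversely, the Iwahori factorization writes any $h\in H'\cap I_t$ as $\nu b=h_\nu b_\nu b$ with $\nu\in N_t$ and $b\in\overline{B}$, and this forces $h=h_\nu$. Therefore
  \[
    u^{-1}H_tu=H'\cap I_t=\{h_\nu\mid\nu\in N_t\},
  \]
  which gives the first two claims. For the third, the successors of $x_t$ are the cosets $u\nu\tau^{t+1}I=uh_\nu\tau^{t+1}I$ with $\nu\in N_t$.
\end{proof}

Let $\delta^{(t)}$ be the indicator function of the $H$-orbit of $(x_t,J_t)\in G/I\times F^\times/J_t$.

\begin{prop}\label{prop:Wild}
  For $t\geq1$, the trace of $\delta^{(t+1)}$ from $I\times J_{t+1}$ to $I\times J_t$ equals $\sh{U}\delta^{(t)}$.
\end{prop}
\begin{proof}
  Put $x=(x_t,J_t)$ and $y=(x_{t+1},J_t)$. By the lemma, $x$ has stabilizer $H_t$, while $y$ and $(x_{t+1},J_{t+1})$ both have stabilizer $H_{t+1}$. So the trace is $\indf[Hy]$, by \eqref{eq:Trace}. The lemma also shows that the pairs consisting of a point of $Hx$ and one of its successors form a single $H$-orbit, in which $(x,y)$ has stabilizer $H_{t+1}$. The second projection is therefore a bijection from this orbit to $Hy$. This says that $\sh{U}\indf[Hx]=\indf[Hy]$.
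\end{proof}

\begin{remark}
  The case $t=0$ is included in \cite[Proposition 3.1]{LS}, but it has to be left out. For $n=1$ and $q>2$, the function $\sh{U}\delta^{(0)}$ is non-zero at $(\tau I,J_0)$, whose stabilizer is $\oo^\times$, whereas all stabilizers on the support of $\Tr\delta^{(1)}$ lie in $J_1$. We will define the layer $t=0$ of the Euler system by corestriction.
\end{remark}

\section{Tame norm relation}\label{sec:Tame}
We identify $\mathscr{X}=\tG/(K\times J_0)$ with the set of triples $x=(L,M,a)$, where $L\subseteq V$ and $M\subseteq W$ are lattices and $a\in F^\times/\oo^\times$. The action of $H$ is $hx=(hL,hM,a\det h)$.

\subsection{Hecke polynomials}
For a lattice $L'$ with $L\subseteq L'\subseteq\varpi^{-1}L$, write $|L'/L|=\dim_kL'/L$. Define operators on functions on $\mathscr{X}$ by
\[
  (A_if)(x)=\sum_{|L'/L|=i}f(L',M,a),\qquad (B_jf)(x)=\sum_{|M'/M|=j}f(L,M',a),\qquad (Zf)(x)=f(L,M,\varpi^{-1}a).
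\]
The $A_i$ and $B_j$ belong to the commutative ring $\sh{H}=\Z[K\backslash G/K]$, and they commute with $Z$. Form the Hecke polynomials
\[
  A(X)=\sum_{i=0}^n(-1)^iq^{i(i-1)/2}A_iX^i,\qquad B(X)=\sum_{j=0}^{n+1}(-1)^jq^{j(j-1)/2}B_jX^j.
\]
The polynomial $A^*(X)=X^nA(X^{-1})$ is monic. Let $\sh{L}(Y)\in\sh{H}[Y]$ be the resultant in $X$ of $A^*(X)$ and $B(XY)$, that is, the determinant of multiplication by $B(XY)$ on the free $\sh{H}[Y]$-module $\sh{H}[X,Y]/(A^*(X))$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:Bezout}
  \sh{L}(Y)\in\big(A^*(X),\,B(XY)\big)\subseteq\sh{H}[X,Y].
\end{equation}

Consider an unramified representation of $G$ with Satake parameters $(\alpha_i)$ and $(\beta_j)$. By the classical formula \cite[\S3]{Gro}, the eigenvalue of $A_i$ on the spherical vector is $q^{i(n-i)/2}$ times the $i$-th elementary symmetric function of $\alpha_1^{-1},\dots,\alpha_n^{-1}$, and similarly for $B_j$. Hence $A(X)$ acts by $\prod_i(1-q^{(n-1)/2}\alpha_i^{-1}X)$ and $B(X)$ by $\prod_j(1-q^{n/2}\beta_j^{-1}X)$, so that
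\begin{equation}\label{eq:Euler}
  \sh{L}(Y)\quad\text{acts by}\quad\prod_{i,j}\big(1-q^{n-\frac12}\alpha_i^{-1}\beta_j^{-1}Y\big).
\end{equation}

\subsection{Two lemmas on lattices}
We extend endomorphisms of $V$ to $W$ by letting them kill $e_{n+1}$. With this convention, $h\in H$ acts on $W$ as the identity plus the extension of $h-1$.

\begin{lemma}\label{lem:Split}
  Suppose that $h\in H$ fixes $L$ and $M$, and that $\det h\not\equiv1\pmod\varpi$. Then there is an idempotent $\epsilon\in\End(V)$ of rank one with $\epsilon L\subseteq L$ and $\epsilon M\subseteq M$.
\end{lemma}
\begin{proof}
  The endomorphism $g=h-1$ preserves $L$ and $M$. In the profinite ring $\End(L)$, the powers $g^{j!}$ converge to an idempotent $\epsilon_0$, which again preserves $L$ and $M$. The condition on $\det h$ shows that $g$ is not nilpotent on $L/\varpi L$, so $\epsilon_0\neq0$.

  Now $\epsilon_0L\subseteq L$ and $\epsilon_0M\subseteq M$ are lattices in the same non-zero space $\epsilon_0V=\epsilon_0W$. By the elementary divisor theorem, some basis of the first becomes a basis of the second after rescaling its vectors. The projection onto the first basis vector preserves both lattices, and we take $\epsilon$ to be its composite with $\epsilon_0$.
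\end{proof}

An idempotent $\epsilon$ of rank one defines a one-parameter subgroup
\[
  s(t)=1+(t-1)\epsilon\qquad(t\in F^\times),
\]
which scales the image of $\epsilon$ by $t$ and fixes its kernel. In particular $\det s(t)=t$.

\begin{lemma}\label{lem:Cancel}
  Let $L$ be a lattice in any finite-dimensional $F$-vector space, and let $\epsilon\in\End(L)$ be an idempotent of rank one. Let $\phi$ be an $s(\oo^\times)$-invariant function on lattices, with values in an abelian group killed by $q-1$. Then
  \[
    \sum_{L\subseteq L'\subseteq\varpi^{-1}L}(-1)^{|L'/L|}\,\phi\big(s(\varpi)^{|L'/L|}L'\big)=0.
  \]
\end{lemma}
\begin{proof}
  The group $s(\oo^\times)$ permutes the lattices $L'$ through its quotient $k^\times$, and the summand is constant on orbits. If $s(t)$ fixes $L'$ for some $t\not\equiv1\pmod\varpi$, then $\epsilon=(s(t)-1)/(t-1)$ preserves $L'$. So the lattices not preserved by $\epsilon$ fall into orbits of size $q-1$ and contribute nothing.

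  The remaining lattices decompose as $L'=\epsilon L'\oplus(1-\epsilon)L'$, where $\epsilon L'$ is either $\epsilon L$ or $\varpi^{-1}\epsilon L$. The map $L'\mapsto s(\varpi)^{-1}L'$ is a bijection from the first kind to the second, and it raises $|L'/L|$ by one. Thus these terms cancel in pairs.
\end{proof}

\subsection{Norm relation}
\begin{prop}\label{prop:Tame}
  Let $R$ be a commutative $\Z[q^{-1}]$-algebra and $d$ an integer. For every $f\in C_c^\infty(\tX,R)^{K\times J_0}$, there is a function $\delta\in C_c^\infty(\tX,R)^{K\times J_1}$ with
  \[
    \Tr\delta=\sh{L}(q^dZ)f.
  \]
\end{prop}
\begin{proof}
  If $y\in\tG/(K\times J_1)$ lies over $x\in\mathscr{X}$, then $[H_x:H_y]$ is the order of the image of $\det:H_x\to k^\times$. In particular it divides $q-1$. By \eqref{eq:Trace}, we can construct $\delta$ one orbit at a time, provided that this index divides $(\sh{L}(q^dZ)f)(x)$ for every $x$. It therefore suffices to show that
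  \begin{equation}\label{eq:Cong}
    (\sh{L}(Z)f)(x)\equiv0\pmod{q-1}
  \end{equation}
  at each point $x=(L,M,a)$ where the index is not $1$.

  Fix such a point. Lemma~\ref{lem:Split} provides an idempotent $\epsilon$, and hence a homomorphism $s:F^\times\to H$ such that $s(\oo^\times)$ fixes $L$, $M$ and $a$. Let $\sh{F}$ be the module of all $s(F^\times)$-invariant functions $\mathscr{X}\to R/(q-1)$. It contains the reduction of $f$, and it is stable under $\sh{H}$ and $Z$. It also has the automorphisms
  \[
    (S_1\varphi)(L',M',a')=\varphi(s(\varpi)L',M',a'),\qquad (S_2\varphi)(L',M',a')=\varphi(L',s(\varpi)M',a').
  \]
  All these operators commute, and invariance under $s(\varpi)$ says that $S_1S_2=Z$ on $\sh{F}$.

  For $\varphi\in\sh{F}$, the functions $L'\mapsto\varphi(L',M,a)$ and $M'\mapsto\varphi(L,M',a)$ are $s(\oo^\times)$-invariant. Since $q=1$ in $R/(q-1)$, Lemma~\ref{lem:Cancel} applied to $L$ and to $M$ gives
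  \[
    (A(S_1)\varphi)(x)=0,\qquad (B(S_2)\varphi)(x)=0\qquad\text{for all }\varphi\in\sh{F}.
  \]
  Finally, substitute $X=S_1^{-1}$ and $Y=Z$ in \eqref{eq:Bezout}. Then $A^*(X)$ becomes $A(S_1)S_1^{-n}$ and $B(XY)$ becomes $B(S_2)$. Hence $\sh{L}(Z)f\equiv A(S_1)\varphi_1+B(S_2)\varphi_2$ for some $\varphi_1,\varphi_2\in\sh{F}$, and \eqref{eq:Cong} follows.
\end{proof}

\begin{remark}
  By \eqref{eq:Euler}, the local theorem of Lai--Skinner \cite[Proposition 4.6]{LS} is the case where $R=\Z[q^{-1}]$, $d=-n$, and $f$ is the indicator function of $H\cdot(K\times J_0)$.
\end{remark}

\section{Construction of an Euler system}
We return to the global notation of Section 2.

\subsection{Ordinary set-up}
This subsection is needed only for Theorem~\ref{thm:Wild}. Let $\p\mid p$ split in $E$, choose a place above it, and take $I,\tau,u,\sh{U}$ from Section~\ref{sec:Wild} for the field $F_\p$. Let $\kappa\in\Phi^\times$ be the eigenvalue of $\tau$ on a highest weight vector of $\xi$.

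\begin{definition}\label{def:Ord}
  We call $(K,v)$ an \emph{ordinary pair} if $K_\p=I$ and $v\circ\kappa\,\sh{U}=a_\p v$ for some $a_\p\in\Or^\times$. We say that $\Pi$ is \emph{ordinary} at $\p$ if such a pair exists, that is, if $\kappa\,\sh{U}$ has a unit eigenvalue on $\pi_\p^I$.
\end{definition}

For an ordinary pair we choose $\Lambda$ as follows. The representation $\xi$ is a tensor product over the embeddings $F\to\Phi$. In the factors belonging to $\p$, take lattices which are representations of the group scheme $\GL_n\times\GL_{n+1}$ over $\Or$. In the other factors take any $K_p$-stable lattices, and scale the tensor product so that it contains $v_*$. Then $\Lambda$ is stable under $K_p$ and $u^{\pm1}$, and it is the sum of its weight spaces for the diagonal torus at $\p$. The positive roots are integral on $\tau$, so
\begin{equation}\label{eq:Integral}
  \kappa\tau^{-1}\Lambda\subseteq\Lambda.
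\end{equation}

\subsection{Twisting elements}
Consider ideals $\n=\p^t\m$ with $\m\in\mathscr{R}^p$. We take $t=0$ for Theorem~\ref{thm:Tame} and $t\geq1$ for Theorem~\ref{thm:Wild}. To define $J[\n]\subseteq\U(1)(\A_f)$, start from the image of $\widehat{\Or}_\n^\times$ under $s\mapsto\bar s/s$. Then shrink its component at $w_0$ to an open subgroup, independent of $\n$, which contains no root of unity of $E$ other than $1$. The group $J[\n]$ is neat, and $E_{J[\n]}\supseteq E[\n]$ by \eqref{eq:Recip}. Its component at $\ell\in\mathscr{L}$ is $J_1$ if $\ell\mid\m$ and $J_0$ otherwise. If $t\geq1$, its component at $\p$ is $J_t$.

For a finite place $w$, let $\delta_w^\circ$ be the indicator function of $H(F_w)\cdot(K_w\times J[1]_w)$. For $\ell\in\mathscr{L}$, let $\sh{L}_\ell$ be the operator $\sh{L}(q^{r+1-n}Z)$ of Section~\ref{sec:Tame} for the field $F_\ell$. By Proposition~\ref{prop:Tame}, there is an $\Or$-valued function $\delta_\ell$ of level $K_\ell\times J_1$ with $\Tr\delta_\ell=\sh{L}_\ell\delta_\ell^\circ$. Define $\delta[\n]$ as the product over all $w$ of the local functions
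\[
  \delta_\ell\ \text{ if }w=\ell\mid\m,\qquad \kappa^t\delta^{(t)}\ \text{ if }w=\p\mid\n,\qquad \delta_w^\circ\ \text{ if }w\nmid\n.
\]
It lies in $\sh{S}(K\times J[\n])$. Indeed $v_*\in\Lambda$, and for $t\geq1$ we have $\kappa^t(u\tau^t)^{-1}v_*\in\Lambda$ by \eqref{eq:Integral}. The choice of $\delta_\ell$ and Proposition~\ref{prop:Wild} give
\begin{equation}\label{eq:Abstract}
  \Tr\delta[\n\ell]=\sh{L}_\ell\,\delta[\n]\quad(\ell\nmid\n),\qquad\qquad \Tr\delta[\n\p]=\kappa\,\sh{U}\delta[\n]\quad(\p\mid\n).
\end{equation}

\subsection{Euler system}
\begin{proof}[Proof of Theorems~\ref{thm:Tame} and~\ref{thm:Wild}]
  For $\n=\p^t\m$ as above, set
  \[
    c_\n=a_\p^{-t}\,\Tr_{E[\n]}^{E_{J[\n]}}\Psi(\delta[\n])\in\h^1(E[\n],T),
  \]
  where the factor $a_\p^{-t}$ is absent if $t=0$.

  Let $\ell\in\mathscr{L}$, put $q=\Norm\ell$, and let $(\alpha_i)$, $(\beta_j)$ be the Satake parameters of $\Pi$ at $\lambda$. The eigenvalues of $\Fr_\lambda$ on $V_\Pi(r)$ are $q^{r+\frac12}\alpha_i^{-1}\beta_j^{-1}$. By \eqref{eq:Euler}, the character $\omega$ therefore takes $\sh{L}(q^{r+1-n}X)$ to $P_\lambda(X)$. Rules (b) and (c) show that $\Psi$ takes $\sh{L}_\ell$ to $P_\lambda(\Fr_\lambda^{-1})$. In the ordinary case, rule (b) and \eqref{eq:Integral} show that it takes $\kappa\,\sh{U}$ to $a_\p$.

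  Now apply $\Psi$ to \eqref{eq:Abstract}, use rule (a), and corestrict to $E[\n]$. Corestriction is transitive and Galois equivariant, so we obtain
  \[
    \Tr_{E[\n]}^{E[\n\ell]}c_{\n\ell}=P_\lambda(\Fr_\lambda^{-1})c_\n\quad(\ell\nmid\n),\qquad\qquad\Tr_{E[\n]}^{E[\n\p]}c_{\n\p}=c_\n\quad(\p\mid\n).
  \]
  In the case of Theorem~\ref{thm:Wild}, define the missing layer by $c_\m=\Tr_{E[\m]}^{E[\p\m]}c_{\p\m}$. The wild relation for $t=0$ then holds by definition, and the tame relations for $t=0$ are the corestrictions of those for $t=1$.

  It remains to identify the base class. Put $(\n,g)=(1,1)$ in the first theorem and $(\n,g)=(\p,u\tau)$ in the second. The function $\delta[\n]$ is a non-zero multiple of the indicator function of the orbit of $(g,1)$. The map from the corresponding summand of $\sh{C}(K\times J[\n])$ to $\Sh_G(K)$ is a finite \'etale covering of constant degree of $\Sh_H(H(\A_f)\cap gKg^{-1})$, followed by the diagonal map to $\Sh_G(gKg^{-1})$ and by $T_g$. Since $T_{g,*}$ is the action of $g^{-1}$, it follows that
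  \[
    \Tr_E^{E[1]}c_1=C\cdot z_{gKg^{-1},\,v\circ g^{-1}}\qquad\text{for some }C\in\Phi^\times.
  \]
  Take $T_\Pi=C^{-1}T$, and transport all the classes along the isomorphism $C^{-1}:T\to T_\Pi$.
\end{proof}

\begin{remark}\label{rmk:Pic}
  Both theorems also hold for the class fields $E[\n]'$ of $E^\times\widehat{\Or}_\n^\times$. The degree $d_\n=[E[\n]':E[\n]]$ divides the class number $h_F$, and $E[\n]'\cap E[\n']=E[\n]$ when $\n\mid\n'$. Hence $\Tr\circ\,\mathrm{res}=(d_{\n'}/d_\n)\,\mathrm{res}\circ\Tr$ as maps from $\h^1(E[\n'],T_\Pi)$ to $\h^1(E[\n]',T_\Pi)$. The classes $(h_F/d_\n)\,\mathrm{res}\,c_\n$ thus satisfy the same relations. Their base class is multiplied by $h_F$, which can be absorbed in $C$.
\end{remark}

\subsection{Applications}\label{ss:App}
Lai and Skinner deduce the implication
\begin{equation}\label{eq:BK}
  \Tr_E^{E[1]}c_1\neq0\implies\dim_\Phi\h^1_f(E,V_\Pi)=1
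\end{equation}
by a direct appeal to the work of Jetchev--Nekov\'a\v{r}--Skinner \cite{JNS}, which we do not reprove. Our classes are Abel--Jacobi images of translates of the diagonal cycle, as theirs are, so the same appeal can be made here. For the tame system it requires three conditions \cite[Theorem 5.9]{LS}:
\begin{itemize}
  \item[(i)] $V_\Pi$ is absolutely irreducible;
  \item[(ii)] $\sigma-1$ has corank one on $V_\Pi$ for some $\sigma\in\Gal_{E[1](\mu_{p^\infty})}$;
  \item[(iii)] $\gamma-1$ is invertible on $V_\Pi$ for some $\gamma\in\Gal_{E[1](\mu_{p^\infty})}$.
\end{itemize}
In \cite{LS}, ordinarity and the wild relation serve as an alternative to (iii). A variant of the homothety argument of Deligne and Bogomolov shows that this alternative is never needed.

\begin{lemma}
  Condition {\rm(iii)} always holds.
\end{lemma}
\begin{proof}
  View $V_\Pi\oplus\Q_p(1)$ as a representation of $\Gal_E$ over $\Q_p$, and let $\mathfrak{g}$ be the Lie algebra of its image. The representation is Hodge--Tate at all places above $p$, so by Bogomolov's theorem \cite{Bog} the image is open in its Zariski closure $\sh{G}$. The Hodge--Tate cocharacter of $\sh{G}_{\C_p}$ at one such place gives an element $(\Theta,1)\in\mathfrak{g}\otimes\C_p$, where $\Theta$ has integer eigenvalues.

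  By purity \cite{Car}, the eigenvalues of $\Fr_\lambda$ on the two summands are Weil numbers of absolute values $q^{1/2}$ and $q$. Every multiplicative relation among them is therefore satisfied by the scalars $(t,t^2)$. So these scalars lie in the algebraic group generated by the semisimple part of $\Fr_\lambda$, and hence in $\sh{G}$. It follows that $(1,2)$ and $(2\Theta-1,0)$ lie in $\mathfrak{g}\otimes\C_p$.

  The eigenvalues of $2\Theta-1$ are odd. Thus the determinant on $V_\Pi$ does not vanish identically on the kernel of $\mathfrak{g}\to\End(\Q_p(1))$, and we can choose $(Y,0)\in\mathfrak{g}$ with $Y$ invertible. For large $j$, the element $(\exp(p^jY),1)$ is the image of some $\gamma\in\Gal_{E[1]}$, and this $\gamma$ has the required properties.
\end{proof}

Granting \cite{JNS} in the form used in \cite{LS}, Theorem~\ref{thm:Tame} alone therefore gives \eqref{eq:BK} for every diagonal class $z_{K,v}$, under conditions (i) and (ii).

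\begin{thebibliography}{KMSW}

\bibitem[Bog]{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.

\bibitem[Bou1]{Seed} R.~Boumasmoud, \emph{Seed relations for Eichler--Shimura congruences and Euler systems}, arXiv:2106.12527.

\bibitem[Bou2]{Bou} R.~Boumasmoud, \emph{General horizontal norm compatible systems on unitary Shimura varieties}, arXiv:2106.12540.

\bibitem[BBJ]{BBJ} R.~Boumasmoud, E.~H.~Brooks and D.~Jetchev, \emph{Horizontal distribution relations for special cycles on unitary Shimura varieties: split case}, arXiv:1611.09425.

\bibitem[CFL]{CFL} L.~Cai, Y.~Fan and S.~Lai, \emph{Euler systems and relative Satake isomorphism}, arXiv:2410.18392.

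\bibitem[Car]{Car} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

\bibitem[CH]{CH} G.~Chenevier and M.~Harris, \emph{Construction of automorphic Galois representations, II}, Camb. J. Math. \textbf{1} (2013).

\bibitem[Del]{Del} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp.~389, Lecture Notes in Math. \textbf{244}, Springer, 1971.

\bibitem[Fra]{Fra} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem[GGP]{GGP} W.~T.~Gan, B.~H.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012).

\bibitem[GS]{GS} A.~Graham and S.~W.~A.~Shah, \emph{Anticyclotomic Euler systems for unitary groups}, Proc. Lond. Math. Soc. \textbf{127} (2023); arXiv:2001.07825.

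\bibitem[Gro]{Gro} B.~H.~Gross, \emph{On the Satake isomorphism}, in: Galois representations in arithmetic algebraic geometry (Durham, 1996), Cambridge Univ. Press, 1998.

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988).

\bibitem[JNS]{JNS} D.~Jetchev, J.~Nekov\'a\v{r} and C.~Skinner, work on split anticyclotomic Euler systems, as cited in \cite{LS} and \cite{CFL}.

\bibitem[KMSW]{KMSW} T.~Kaletha, A.~M\'inguez, S.~W.~Shin and P.-J.~White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[LS]{LS} S.~Lai and C.~Skinner, \emph{Anti-cyclotomic Euler system of diagonal cycles}, arXiv:2408.01219.

\bibitem[LL]{LL} C.~Li and Y.~Liu, \emph{Chow groups and $L$-derivatives of automorphic motives for unitary groups}, Ann. of Math. \textbf{194} (2021).

\bibitem[Liu]{Liu} Y.~Liu, \emph{Anticyclotomic $p$-adic $L$-functions for Rankin--Selberg product}, preprint, 2023.

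\bibitem[Loe]{Loe} D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021); arXiv:1909.09997.

\bibitem[LSZ]{LSZ} D.~Loeffler, C.~Skinner and S.~L.~Zerbes, \emph{Euler systems for $\mathrm{GSp}(4)$}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Sha1]{ShahDescent} S.~W.~A.~Shah, \emph{Explicit Hecke descent for special cycles}, arXiv:2310.01677.

\bibitem[Sha2]{ShahZeta} S.~W.~A.~Shah, \emph{On constructing zeta elements for Shimura varieties}, arXiv:2409.03517.

\bibitem[TV]{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016); arXiv:1407.2346.

\end{thebibliography}

\end{document}
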